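\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\Z{\mathbb Z}
\def\cH{{\cal H}}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\ab{\overline{27}}

\begin{document}

\title{NON-ABELIAN PERMUTATIONS AND THREE GENERATIONS\\ IN KAZAMA-SUZUKI STRING MODELS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strings built from $N=2$ cosets are divided by arbitrary groups of phases and
permutations, with discrete torsion. The chiral spectrum is given in closed form,
and the net number of generations depends only on the Poincar\'e polynomials of the
factors. We show that this number is even whenever the group has a $\Z_2$ quotient
in which the GSO generator is nontrivial. For products of minimal models and diagonal $CP_m$
cosets, one of which has $c>3$, we find all orbifolds with an odd number of
generations; none has three. In contrast, nine level one factors divided by $PSL(2,8)$
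give an exactly solvable $(2,2)$ vacuum with seven ${\bf 27}$ and four ${\bf \ab}$ of $E_6$.
An open question on $\Z_2$ permutations is also settled.
\end{abstract}

\maketitle

\section{Introduction}

A product of $N=2$ superconformal theories with $c=9$, projected onto integer
charges, defines a supersymmetric heterotic vacuum with gauge symmetry
$E_6\times E_8$~\cite{gepner,ks}. It is exactly solvable when the factors are
rational, but it tends to have far too many generations, and one therefore divides it by
a symmetry. The standard example with three generations is Gepner's
$\Z_3\times\Z_3$ orbifold of $1\times 16_E^3$, which has nine ${\bf 27}$ and six
${\bf\ab}$~\cite{gep3}.

Cyclic permutations of minimal models were treated in~\cite{klemm,fks}, and abelian
orbifolds of Landau-Ginzburg (LG) models in~\cite{kss}. Aldazabal, Allekotte,
Andr\'es and N\'u\~nez~\cite{aaan} extended the first method to $CP_m$ cosets, for cycles
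of prime length. Their computation uses the weights of non chiral fields, which are extracted
case by case from characters, and the smallest nonzero generation number in their table
is 12. They asked how far theories with equal chiral rings remain equivalent after
permuting, and they left open a discrepancy between the $\Z_2$ permutations of two
descriptions of the same theory.

Several tools are now available. The torus amplitude of a general permutation orbifold
is a sum over coverings~\cite{bantay,dmvv}. Transpositions of minimal models have been
combined with simple currents~\cite{maio}, and non-abelian LG orbifolds have been studied
in connection with mirror symmetry~\cite{mukai,egz}. In the absence of permutations the
chiral spectrum follows from the extended Poincar\'e polynomial~\cite{schell,krsch}, and
the Euler number from the ordinary one~\cite{but,krsch}. Computer scans of abelian
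orbifolds show that the generation number of a given product comes in multiples of a
fixed integer, which is nearly always even~\cite{sy,aafn,grs}. We know of no derivation
of this evenness, and the scans say nothing about non-abelian groups.

Here we treat all groups of phases and permutations at once. Section II describes the
factors. In section III we combine the covering formula with spectral flow and obtain the
chiral spectrum for any group and any modular invariants. Section IV resolves the $\Z_2$
discrepancy. The two main results follow. In section V we derive a
parity rule for the number of generations, and use it to exclude three generations
for every orbifold in a large class of $CP_m$ models. In section VI we construct three generation
vacua with $(n_{27},n_{\ab})=(7,4)$. To our knowledge no exactly solvable $(2,2)$ vacuum with
three generations and so few charged multiplets has been given before. Section VII
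contains our conclusions, and the Appendix contains the enumeration needed in section V.

\section{$N=2$ Coset Models as Building Blocks}

By a {\it block} we mean a unitary $(2,2)$ theory with discrete spectrum, one vacuum,
central charge $c=3\hat c$ on both sides and rational charges with $Q-\bar Q\in\Z$, whose
R-R sector is the symmetric spectral flow of its NS-NS sector. The $CP_m$ coset
\begin{equation}
(m,k)=\frac{SU(m+1)_k\times SO(2m)_1}{SU(m)_{k+1}\times U(1)},\qquad
\hat c=\frac{mk}{m+k+1},
\end{equation}
is a block for any consistent choice of the $SU(m+1)$ and $SU(m)$ invariants, those of
$U(1)$ and $SO(2m)$ being diagonal. All invariants are diagonal unless a subscript is shown.
Minimal models are denoted by their level.

The R-R partition function of a block is
\begin{equation}
Z(\tau;z,\bar z)=\Tr\,(-1)^{Q-\bar Q}\,
e^{2\pi i[\tau(L_0-c/24)-\bar\tau(\bar L_0-c/24)+zQ-\bar z\bar Q]} .
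\end{equation}
Modular invariance means that $e^{\pi\hat c(z^2+\bar z^2)/(2\Im\tau)}Z$ is unchanged by
$T:\tau\to\tau+1$ and by $S:(\tau,z,\bar z)\to(-1/\tau,z/\tau,\bar z/\bar\tau)$.

Let $K$ be the order of the phase symmetry $j=e^{2\pi iQ}$ of the NS-NS sector. The highest
chiral field has charge $\hat c$, so $K\hat c$ is an integer. Choose a {\it parity}
$\nu\in\Z_2$ and put $\delta=e^{i\pi(\nu-\hat c)}$. As in~\cite{iv,kyy}, the amplitudes
twisted by $j^a$ and $j^b$ are
\begin{equation}
Z^{(a,b)}=(-1)^{\nu(a+1)(b+1)}\,e^{i\pi\hat c(a^2\tau+2az+ab)}\,
Z(\tau;z+a\tau+b,\bar z).
\label{zab}
\end{equation}
Substitution shows that, with the same Gaussian prefactor,
\begin{equation}
T:(a,b)\to(a,a+b),\qquad S:(a,b)\to(b,-a),\qquad
Z^{(a,b+K)}=\delta^{K(a+1)}Z^{(a,b)} .
\label{mod}
\end{equation}
We require $\delta^K=1$, so that $a$ and $b$ are defined modulo $K$. For odd $K$ this fixes
$\nu\equiv K\hat c$. For even $K$ both parities are allowed, because $K\hat c$ is then
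even~\cite{ays}. Indeed (\ref{mod}) gives $Z^{(0,K)}=\delta^KZ^{(0,0)}$, hence
$Z^{(K,K)}=Z^{(K,0)}$ by $S$ and $T$, and so $\delta^{K(K+1)}=1$.

Let $\cH^{(a)}$ be the R-R space with its left algebra flowed by $a$ units, and let $Q$
now denote the flowed charge. Then (\ref{zab}) is the trace over $\cH^{(a)}$ with
$(-1)^Fj^b$ inserted, where
\begin{equation}
(-1)^F=(-1)^\nu\delta^{a}e^{i\pi(Q-\bar Q)},\qquad
j=(-1)^\nu\delta^{a}e^{2\pi iQ}=(-1)^\nu\delta^{-a}e^{2\pi i\bar Q}.
\label{Fj}
\end{equation}
The contribution of the ground states, $L_0=\bar L_0=c/24$, is
\begin{equation}
E^{(a,b)}(u,v)=\Tr_{\cH^{(a)}_0}(-1)^F j^b\,u^Qv^{\bar Q}.
\end{equation}
By (\ref{Fj}) it is fixed by the charges of these states, that is, by the extended
Poincar\'e polynomial in the form given in~\cite{krsch}.

The Witten index $E^{(a,b)}(1,1)=Z^{(a,b)}(\tau;0,0)$ does not depend on $\tau$. By
(\ref{mod}) it therefore depends only on the order $d$ of the subgroup of $\Z_K$ generated
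by $a$ and $b$, as observed in~\cite{but}. Evaluating it at $(0,K/d)$ gives
\begin{equation}
\mu(d)=(-1)^\nu\delta^{K/d}P(e^{2\pi i/d}),\qquad
P(t)=\sum_{\rm chiral}(-1)^{Q-\bar Q}\,t^{KQ}.
\label{mu}
\end{equation}
We also admit {\it trivial blocks}, with $Z=1$, to which we assign $K=2$, $\nu=1$ and
$\delta=-1$. They have $\mu(1)=-1$ and $\mu(2)=1$.

For the diagonal $(m,k)$ we have $K=m+k+1$ and
$P=\prod_{i=1}^m(1-t^{K-i})/(1-t^i)$~\cite{lvw}. Taking $\nu=m$ we obtain
\begin{equation}
\delta=e^{i\pi m(m+1)/K},\qquad
\mu(d)=\prod_{1\le i\le m,\ d|i}\Bigl(1-\frac Ki\Bigr),\qquad
\mu(1)=(-1)^m\binom{K-1}{m}.
\label{cpm}
\end{equation}
The $A$ type minimal models are the case $m=1$. With $\kappa=k+2$, the $D$ type models have
$|\mu(1)|=\kappa/2+1$, and $K=\kappa$ or $\kappa/2$ according as 4 divides $\kappa$ or not.
The $E$ type models have $K=12,9,15$ and $|\mu(1)|=6,7,8$. For $16_E$,
$P=1+t^2+t^3+t^4+t^5+t^6+t^8$ gives $\mu(1),\mu(3),\mu(9)=7,-2,1$.

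As an example without LG description, take $(2,9)_{EA}$, with the exceptional $SU(3)_9$
invariant. Label a Ramond representation by the shifted $SU(3)$ weight $(x,y)$, the shifted
$SU(2)$ weight $n$ and the $U(1)$ charge $q$ modulo 72. It contains a ground state when
$(n,q)$ is $(x,x+2y)$, $(y,-2x-y)$, $(x+y,x-y)$, or an image of one of these under
$(n,q)\to(12-n,q+36)$~\cite{lvw}. Field identification brings the left label to the first
form, with chiral charge $(x+2y-3)/12$. The invariant couples among themselves
$(1,1),(10,1),(1,10),(5,5),(5,2),(2,5)$, and with multiplicity two $(3,3),(6,3),(3,6)$.
The right label must have the same $(n,q)$, and for these nine weights this forces it to
equal the left one. Hence $K=4$ and, with $\nu=0$,
\begin{equation}
P=1+3t^2+4t^3+3t^4+t^6,\qquad \mu(1),\mu(2),\mu(4)=12,-4,4 .
\end{equation}
No chiral field has charge strictly between 0 and $1/2$, so this is not an LG model.

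\section{General Permutations in $CP_{\lowercase{m}}$ Cosets}

Consider a product of blocks with $\sum\hat c_i=3$, identical blocks having equal parity.
Let $J$ act as $j$ on every block, and let $D$ be its order on the nontrivial blocks. We
arrange that $\sum\nu_i$ is odd. This is automatic for odd $D$, and for even $D$ it is achieved
by adding a trivial block if necessary.

On the group generated by the phases $j_i$ and the permutations of identical blocks, define
the character $\det$ which equals $\delta_i$ on $j_i$ and $(-1)^{\nu_i}$ on a transposition. In an
LG model it is the determinant on the fields. We divide by any subgroup $\Gamma$ which acts
faithfully on the nontrivial blocks, with any discrete torsion $\epsilon$~\cite{vafa}, subject to
\begin{equation}
J\in\Gamma,\qquad \det g=1,\qquad \epsilon(g,J)=1\qquad\mbox{for all } g\in\Gamma .
\label{adm}
\end{equation}
The word {\it orbifold} has this meaning from now on. A determinant $-1$ may be compensated on
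trivial blocks, as in~\cite{iv,fks}.

The twisted R-R space $\cH_g$ is a graded tensor product over the cycles of $g$. A cycle of length
$\ell$ on which $g^\ell=j^a$ contributes $\cH^{(a)}$, with $L_0-c/24$ and $\bar L_0-c/24$ divided by
$\ell$ and with unchanged charges~\cite{klemm,dmvv}. Let $h$ commute with $g$, and let $O$ be an orbit
of $\langle g,h\rangle$ made of $p$ cycles of $g$ of length $\ell$. On its blocks
\begin{equation}
g^\ell=j^a,\qquad h^p=g^rj^b,\qquad 0\le r<\ell .
\label{orb}
\end{equation}
The graded trace of an operator which cyclically permutes $p$ factors is the graded trace of its
$p$-th power on one factor. Also $g$ acts on a cycle as $e^{2\pi i(L_0-\bar L_0)/\ell}$, in terms of
the generators of $\cH^{(a)}$. We thus obtain the covering formula of~\cite{bantay,dmvv} with the phases included,
\begin{equation}
Z_\Gamma=\frac1{|\Gamma|}\sum_{gh=hg}\epsilon(g,h)\,Z(g,h),\qquad
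Z(g,h)=\prod_O Z_O^{(a,b)}\Bigl(\frac{p\tau+r}{\ell};\,pz,\,p\bar z\Bigr).
\label{amp}
\end{equation}
Each factor lives on a covering torus, to which the periodic spin structure and the background
fields are pulled back. By (\ref{mod}) it does not depend on the homology basis of the cover. The
Gaussian prefactors combine correctly, since $(pz)^2/\Im\tau_O=p\ell z^2/\Im\tau$ for
$\tau_O=(p\tau+r)/\ell$. Hence $T$ and $S$ act by $(g,h)\to(g,gh)$ and $(g,h)\to(h,g^{-1})$, and
$Z_\Gamma$ is modular invariant.

Next multiply (\ref{Fj}) over the cycles of $g$. The product of the factors $(-1)^\nu\delta^a$ is
$(-1)^{\sum\nu_i}\det g=-1$. Therefore on every $\cH_g$
\begin{equation}
(-1)^F=-e^{i\pi(Q-\bar Q)},\qquad J=-e^{2\pi iQ}=-e^{2\pi i\bar Q},
\label{FJ}
\end{equation}
and the projection on $J$ is the GSO projection.

The ground state of $\cH_1$ with charges $(-\frac32,-\frac32)$ is the image of the vacuum. Its factors
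have statistics $(-1)^{\nu_i}$ and $j_i=\delta_i$, so $g$ multiplies it by $\det g=1$. Its flow to
$\cH_J$ has bosonic factors with $j_i=1$ and is also invariant. Spacetime supersymmetry is therefore preserved.
There is no second vacuum. A cycle contributes at least $-\hat c_i/2$ to the charge of a ground state,
whatever its length, so $g$ could not move a nontrivial block. Moreover $\cH^{(a)}$ contains a vacuum only if
the $a$-fold flow is a local field, that is, if $K$ divides $a$.

The generations and antigenerations are the invariant ground states with
$(Q,\bar Q)=(-\frac12,-\frac12)$ and $(\frac12,-\frac12)$. By unitarity a ground state of $\cH_g$ is a
product of ground states of its cycles. The constant term of (\ref{amp}) is thus
\begin{equation}
E(u,v)=\frac1{|\Gamma|}\sum_{gh=hg}\epsilon(g,h)\prod_O E_O^{(a,b)}(u^p,v^p).
\label{hodge}
\end{equation}
By (\ref{FJ}) states of equal charges have equal signs, so no cancellation occurs. We conclude that
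{\it $-n_{27}$ and $n_{\ab}$ are the coefficients of $u^{-1/2}v^{-1/2}$ and $u^{1/2}v^{-1/2}$ in
(\ref{hodge})}. At $u=v=1$ we obtain $N_{gen}=n_{27}-n_{\ab}$ from
\begin{equation}
-2N_{gen}=\chi=\frac1{|\Gamma|}\sum_{gh=hg}\epsilon(g,h)\prod_O\mu_O(d_O),
\label{euler}
\end{equation}
where $d_O$ is the order of the group generated by the phases $j^a$ and $j^b$ of (\ref{orb}).

For LG blocks (\ref{euler}) is the usual sum over commuting pairs~\cite{iv}. In general it answers the
question of~\cite{aaan} on equivalent theories. {\it Blocks with the same $K$, $\nu$ and Poincar\'e polynomial give
the same $N_{gen}$ in every orbifold. If their extended polynomials agree, so do $n_{27}$ and $n_{\ab}$.}

No characters are needed. The non chiral states which appear in an NS computation are spectral flows of
chiral ones, as is familiar from symmetric products~\cite{lm}. In the NS sector an $\ell$-cycle shifts the
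charge of a chiral field by $(\ell-1)\hat c/2$. For $(2,1)$ and $\ell=3$ this gives $\frac12,\frac34,1$,
which are the charges found in~\cite{aaan}.

When $\Gamma=\langle J\rangle\times\Omega$, let $f(\sigma,\rho)$ be $1/D$ times the sum of
$\prod_O\mu_O$ over the pairs $(J^a\sigma,J^b\rho)$. Then $\chi$ is $1/|\Omega|$ times the sum of $\epsilon f$ over the
commuting pairs of $\Omega$. Table~\ref{t1} gives examples with $\epsilon=1$, where $f$ is labelled by the group
$\langle\sigma,\rho\rangle$. The groups $\Z_2,\Z_3,\Z_5,\Z_2^2$ have $3,8,24,6$ generating pairs. The five cyclic
entries in the first two rows agree with~\cite{aaan}.

\begin{table}[ht]
\caption{Examples of (\ref{euler}). The first model has one trivial block. The third has two, and odd permutations
act by $j$ on one of them.}
\label{t1}
\begin{tabular}{|l|rrrrr|l|}
\hline
Model & $f_1$ & $f_{\Z_2}$ & $f_{\Z_3}$ & $f_{\Z_5}$ & $f_{\Z_2^2}$ & $\Omega$: $N_{gen}$\\
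\hline
$(2,3)^3$ & $-168$ & $-16$ & $-6$ & & & $\Z_2$: 54,\ $\Z_3$: 36,\ $S_3$: 30\\
$(2,6)\times1^5$ & $-120$ & $-24$ & $-30$ & 0 & 24 & $\Z_2$: 48,\ $\Z_3$: 60,\ $\Z_5$: 12,\ $A_5$: 24\\
$(2,9)_{EA}\times2^3$ & $-72$ & $-24$ & 0 & & & $\Z_2$: 36,\ $\Z_3$: 12,\ $S_3$: 24\\
\hline
\end{tabular}
\end{table}

\section{$\Z_2$ Permutations}

It was found in~\cite{aaan} that exchanging two $(2,1)$ blocks preserves the holomorphic form, whereas exchanging
two copies of the equivalent minimal model $2$ does not. The general situation is as follows, and the argument holds for
any integer total $\hat c$ if $\sum\nu_i\equiv\hat c$. {\it For even $D$, every group $\Omega$ of permutations of
identical blocks can be divided out supersymmetrically. For odd $D$ this is possible exactly when $\det=1$ on $\Omega$.}

For even $D$, add trivial blocks and let $\sigma\in\Omega$ act by $j$ on one of them whenever $\det\sigma=-1$. Since $J$
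still has order $D$, the group $\langle J\rangle\times\Omega$ is faithful and satisfies (\ref{adm}). For odd $D$ the
condition is sufficient by section III. To see that it is necessary, note that flow by $D$ units is a local field of
each block, with charge $D\hat c_i$ and statistics $(-1)^{D\hat c_i}=(-1)^{\nu_i}$. The product of these fields is the $D$-th
power of the total spectral flow field, and $\sigma$ multiplies it by $\det\sigma$. If this is $-1$, no extension of $\sigma$
to the twisted sectors can leave the spectral flow field invariant.

One unit of flow shifts the $SO(2m)$ label of $(m,k)$ by $m$ times the vector weight. The coset presentation thus carries
the parity $\nu=m$, and the duality $(m,k)\simeq(k,m)$~\cite{ks} changes the parity exactly when $K=m+k+1$ is even.
By (\ref{zab}), changing $\nu$ is the same as attaching a trivial block on which $j$ also acts.

For $(2,1)\simeq(1,2)$ we have $K=4$, so the two exchanges compared in~\cite{aaan} are different symmetries of the
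projected theory. The first is the second accompanied by an exchange of trivial blocks, which is the remedy of~\cite{fks}.
Both presentations therefore lead to the same set of vacua. For odd $K$ the parity is intrinsic and no such discrepancy can arise.

\section{Parity of the Number of Generations}

The following rule holds for arbitrary blocks. {\it If there is a homomorphism $\psi:\Gamma\to\{\pm1\}$ with
$\psi(J)=-1$, then $N_{gen}$ is even.}

To prove it, let $\Gamma'=\ker\psi$ and let $Y$ be the theory (\ref{amp}) built with $\Gamma'$ in place of $\Gamma$.
Split the sum (\ref{euler}) according to $(\psi(g),\psi(h))$. The three classes other than $(1,1)$ are permuted by modular
transformations and contribute equally. Since $\epsilon(g,J)=1$, we get
\begin{equation}
\chi=\tfrac12\Tr_Y(-1)^F+\tfrac32\Tr_Y(-1)^FJ .
\end{equation}
Now $J^2\in\Gamma'$, so by (\ref{FJ}) the ground states of $Y$ have $Q=(l-3)/2$, with $l=0,\dots,6$, and $J=(-1)^l$.
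Let $n_l$ be their number counted with $(-1)^F$. Invariance under $S^2$ gives $n_l=n_{6-l}$, and therefore
\begin{equation}
\chi=4n_0-2n_1+4n_2-n_3 .
\end{equation}
The elliptic genus of $Y$ is modular with $\hat c=3$ and has no pole at the cusp. It thus obeys the sum rule of
Aharony, Yankielowicz and Schellekens~\cite{ays}, which expresses the absence of modular forms of weight two,
\begin{equation}
\Tr(-1)^FQ^2=\frac{\hat c}{12}\Tr(-1)^F ,
\end{equation}
the traces being over ground states. Here it reads $\sum_l n_l[(l-3)^2-1]=0$, or $n_3=16n_0+6n_1$. Hence
\begin{equation}
N_{gen}=6n_0+4n_1-2n_2 ,
\end{equation}
which is even. In particular, the plain GSO projection of a theory with even $D$ never gives three generations.

We shall use four criteria, the first two of which follow from this rule.

(i) {\it $N_{gen}$ is even if $\Gamma$ has an orbit of odd length consisting of blocks with even $K$.} Take
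$\psi=(-1)^{\sum a_i}$, where the $j_i^{a_i}$ are the phases of $g$ on the orbit.

(ii) {\it $N_{gen}$ is even if the order of $\delta$ is divisible by 4 for the two blocks of an orbit of length two, and for
no other block.} In this case $\det g=1$ forces the two phases to obey $a_1\equiv a_2$ mod 2, and we take $\psi=(-1)^{a_1}$.

(iii) {\it If $|\Gamma|$ is odd, $N_{gen}$ is odd exactly when $\prod_i\mu_i(1)\equiv2$ mod 4.} The map
$(g,h)\to(h,g^{-1})$ has orbits of length four on the nontrivial pairs. The terms of (\ref{euler}) are algebraic integers,
so $|\Gamma|\chi\equiv\prod_i\mu_i(1)$ mod 4.

(iv) {\it $N_{gen}$ is even if $\Gamma$ does not move some block with odd $K$ and $4\,|\,\mu(1)$.} Let $\Gamma'$ be the subgroup
acting trivially on that block, and group the pairs by their phases $(a,b)$ on it. Then
\begin{equation}
K\chi=\sum_{a,b\in\Z_K}E^{(a,b)}(1,1)\,\chi'(a,b).
\end{equation}
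Here $\chi'(a,b)$ is the graded trace of $J^b$ on the $\Gamma'$-invariant ground states of the other blocks, in the sectors
$g\in\Gamma'J^a$, and is an algebraic integer. The terms with $(a,b)\ne(0,0)$ are equal in sets of four, and the remaining one
is a multiple of $\mu(1)$.

These criteria lead to a complete answer for higher rank cosets. {\it Consider a product of $ADE$ minimal models and diagonal
$CP_m$ cosets in which some factor has $c>3$. Its orbifolds have an even number of generations, except for those in
Table~\ref{t2}. In particular none has three generations.}

The enumeration is given in the Appendix. It also shows that, {\it among products of $ADE$ minimal models, only $1\times16_E^3$ can give
an odd $N_{gen}$ when divided by phases or by a group of odd order.} For the $(2,2)$ orbifolds considered here, this explains why Gepner's
product stands alone in the scans~\cite{sy,grs}. It likewise explains why 51 is the only odd entry in the table of~\cite{aaan}.

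\begin{table}[ht]
\caption{All orbifolds with odd $N_{gen}$ of products of minimal and diagonal $CP_m$ models having a factor with $c>3$.}
\label{t2}
\begin{tabular}{|l|c|c|}
\hline
Model & $|\Gamma|$ & $N_{gen}$\\
\hline
$(5,9)$ & 15 & 63\\
$(4,10)\times1$ & 15 & 63\\
$(2,24)\times16_E\times1$ & 27,\ 81 & 69,\ 39\\
$(2,4)\times16_E\times61$ & 63 & 21\\
$(2,4)^2\times5$ & 7,\ 14,\ 49 & 93,\ 51,\ $-21$\\
\hline
\end{tabular}
\end{table}

\section{Three Generation Models}

The criteria above leave room for groups of even order acting on blocks with odd $K$, none of which has $c>3$. We take nine copies of $(1,1)$ and
$\Gamma=\langle J\rangle\times\Omega$ with $\Omega\subset A_9$.

The block has $K=3$, $\nu=1$ and $\delta=\omega=e^{2\pi i/3}$. It is a free boson whose R-R ground states have $Q,\bar Q=\pm\frac16$,
and $Q-\bar Q\in a/3+\Z$ in $\cH^{(a)}$. Thus $\cH^{(0)}$ has two fermionic ground states $e_0,e_1$, with $Q=\bar Q=-\frac16,\frac16$ and
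$j=\omega,\omega^2$. The spaces $\cH^{(\pm1)}$ each have one bosonic ground state, with $Q=-\bar Q=\pm\frac16$ and $j=1$.

Let $\Omega=PSL(2,8)$, the simple group of order 504, act on the nine points of the projective line over ${\mathbb F}_8$. It is generated
by $x\to x+1$, $x\to\alpha x$ and $x\to1/x$, where $\alpha$ generates ${\mathbb F}_8^*$, and it is triply transitive. Its nontrivial
classes are one of cycle type $2^41$, with centralizer $\Z_2^3$; one of type $3^3$, with centralizer $\Z_9$; three of type $7\,1^2$, with
centralizer $\Z_7$; and three of type $9$, with centralizer $\Z_9$. In the sector $g=J^a\sigma$ a cycle of length $\ell$ carries
$\cH^{(a\ell)}$. We evaluate (\ref{hodge}) class by class.

{\it Identity.} For $a=0$ the generations have three factors $e_1$ and six factors $e_0$. Even permutations act on them as on
three element subsets, with no sign. There is one orbit, giving one ${\bf 27}$. The sectors $a=\pm1$ contain only the spectral flow states.

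{\it Type $2^41$.} For $a=0$ the generations have one $e_1$ and four $e_0$. The centralizer fixes the short cycle and permutes the
other four by the Klein group, which is even and transitive. This leaves two ${\bf 27}$. The sectors $a=\pm1$ each have one invariant
state, with $Q=-\bar Q=\mp\frac12$, and give one ${\bf\ab}$.

{\it Type $7\,1^2$.} For $a=0$ the state $e_0^{\otimes3}$ gives one ${\bf 27}$. The sectors $a=\pm1$ have $Q=-\bar Q=\pm\frac12$ and give
one ${\bf\ab}$. All these states are invariant.

{\it Type $3^3$.} All three values of $a$ give three copies of $\cH^{(0)}$, and hence a candidate $e_0^{\otimes3}$. The centralizer has a
generator $\rho$ which permutes the cycles and obeys $\rho^3=\sigma=gJ^{-a}$. In (\ref{orb}) this means $b=-a$, so $\rho$ acts on the
candidate by $\omega^{-a}$. Only $a=0$ survives, giving one ${\bf 27}$.

{\it Type $9$.} There is a single copy of $\cH^{(0)}$, on whose ground states $J\neq1$. Nothing survives.

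Adding the contributions we find
\begin{equation}
n_{27}=1+2+3+1=7,\qquad n_{\ab}=1+3=4,\qquad N_{gen}=3 .
\end{equation}

This can be checked against (\ref{euler}). If $\langle\sigma,\rho\rangle$ has order prime to 3 and has $s$ orbits, then $f=[(-2)^s+8]/3$. This
gives $-168,-8,0,0$ for $1,\Z_2,\Z_2^2,\Z_7$. For $\Z_3$ and $\Z_9$ we have $f=[3(-2)^s+6]/3$ with $s=3$ and $1$, giving $-6$ and $0$. There are
63 subgroups $\Z_2$ and 28 subgroups $\Z_3$, so
\begin{equation}
\chi=\frac{-168-63\cdot3\cdot8-28\cdot8\cdot6}{504}=-6 .
\end{equation}
Applied to the subgroups $\Z_7$ and $\Z_9$, the same rules give $(18,6)$ and $(12,0)$, in agreement with~\cite{kss}.

The gauge group is exactly $E_6\times E_8$. An extra gauge boson requires a right-moving vacuum, and so comes from $\sigma=1$. There the only
holomorphic fields of weight one are the nine $U(1)$ currents, since those with $a=\pm1$ have weight at least $3/2$. A transitive $\Omega$
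keeps only their sum, which lies in $E_6$.

The example is not isolated. The subgroup $AGL(1,8)$, of order 56, has two orbits on triples, one class of type $2^41$ and six of type
$7\,1^2$. It gives $(n_{27},n_{\ab})=(10,7)$.

Finally take the affine group $\Z_3^2\rtimes Q_8$ acting on ${\mathbb F}_3^2$, with the discrete torsion defined by its Heisenberg extension.
The torsion is nontrivial only on pairs of independent translations. There are two orbits on triples, the lines and the triangles. The
class $2^41$ contributes $(2,1)$ as before. Each of the three classes $4^21$ contributes $(1,1)$, in the same way as $7\,1^2$. The translations form one
class, of type $3^3$. An independent translation has $b=0$ and fixes $e_0^{\otimes3}$, so the torsion removes this state for every $a$.
The result is again $(7,4)$.

\section{Summary and Conclusions}

Equations (\ref{hodge}) and (\ref{euler}) give the chiral spectrum for any group of phases and permutations, with or without an LG
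description, from the ground states of the factors. A parity attached to each block decides which odd permutations preserve supersymmetry.

Modular invariance strongly restricts odd generation numbers. For products of minimal and diagonal $CP_m$ models with a factor of $c>3$
they occur only in five products, always with $|N_{gen}|\ge21$. Non-abelian groups can still lower the even values: the dihedral orbifold of
$(2,4)^2\times5$ in the Appendix has six net generations. The classification does not cover non diagonal higher rank invariants, although
the parity rule and the four criteria apply to them. Nor does it cover further automorphisms of a block, or $(0,2)$ orbifolds.

Three generations do occur in $(1,1)^9$. The $PSL(2,8)$ vacuum has eleven charged multiplets, against fifteen in Gepner's model and at least
twelve in the abelian orbifolds of~\cite{kss}. A Calabi-Yau manifold with Hodge numbers $(1,4)$ is known~\cite{bcd}, but we know of no exact conformal
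field theory for it. We have not shown that $(7,4)$ is minimal among solvable models. Its singlets, its Yukawa couplings and its possible
geometric interpretation remain to be studied.

\section{Appendix}

Here we derive Table~\ref{t2}. Assume that $N_{gen}$ is odd. By duality we take $m\le k$, and we count $(1,k)$ and $(2,2)\simeq8_D$ as minimal
models, for which $\hat c=1-2/\kappa$. The remaining cosets have $\hat c=m-m(m+1)/K\ge1$, with equality only for $(2,3)$.
If $\Gamma$ moves no nontrivial block, (i) shows that every $K$ is odd, and then $|\Gamma|$ is odd. It therefore suffices to treat groups of
odd order, and groups which move some nontrivial block.

\subsection{Groups of odd order}

Every $K$ is odd and there are no trivial blocks. Some block has odd $\nu$, and such a block is of type $A$ or has odd $m$, so its $\mu(1)$ is even.
By (iii) this $\mu(1)$ is 2 mod 4 and all the others are odd.

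For $m=3$, $\binom{K-1}{3}$ is divisible by 4. For $m=5$ we have $K=11,13,15$ and $|\mu(1)|=252,792,2002$, which leaves only $(5,9)$, with
$\hat c=3$. Larger odd $m$ have $\hat c>3$. Otherwise the block is of type $A$ with $\kappa\equiv3$ mod 4, and the other blocks have total
$\hat c=2+2/\kappa\le8/3$.

The blocks with odd $K$, odd $\mu(1)$ and $\hat c\le8/3$ are $16_E$, the $CP_2$ models with $K\equiv3$ mod 4 and $K\ge7$, and $(4,8)$ and $(4,10)$. The possible
combinations are the following.

\begin{itemize}
\item A $CP_4$ model leaves no room for a further block of this list. Then $(4,8)$ would need $\kappa=13/3$, and only $(4,10)\times1$ remains.
\item Copies of $16_E$ alone give $1\times16_E^3$.
\item One $CP_2$ model and one $16_E$ require $3/K+1/\kappa=4/9$. For $\kappa=3$ we get $K=27$. There is no solution for $\kappa=7$. For $\kappa\ge11$ we need
$K\le8$, so $(K,\kappa)=(7,63)$.
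\item Two $CP_2$ models require $3/K+3/K'+1/\kappa=1$, with $K\le K'$. For $\kappa=3$ we need $K=7$ and $1/K'=5/63$, which is impossible. For $\kappa\ge7$ the only
solution is $K=K'=\kappa=7$.
\end{itemize}

Any other choice has total $\hat c$ below 2 or above $8/3$. This proves the statement of section V about minimal models, and gives the five products of Table~\ref{t2}.

In these products $\Gamma$ consists of phases. The full group of phases with $\det=1$ is cyclic modulo $J$, so $\epsilon=1$. It equals $\langle J\rangle$ for
$(5,9)$, $(4,10)\times1$ and $(2,4)\times16_E\times61$. The first two have
\[
15\chi=-2002+8(-4)+24(-2)+192,
\]
so $\chi=-126$. The third has $63\chi=63\cdot63-63\cdot15\cdot7$, so $\chi=-42$.

For $(2,24)\times16_E\times1$ the full group is given by $a_1+5a_2+3a_3\equiv0$ mod 9, and contains $\langle J\rangle$ with index 3. For these two groups
\[
27\chi=-4550+8(-14)+72\cdot4+648,\qquad 81\chi=9\cdot63\cdot6+324(-14-16),
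\]
so $\chi=-138$ and $-78$. The product $(2,4)^2\times5$ is treated next.

\subsection{A block with $c>3$ is moved}

There are exactly two copies of this block, and $1<\hat c\le3/2$. The candidates $(2,4),\dots,(2,9),(3,3),(3,4)$ leave the remainders
$\frac57,\frac12,\frac13,\frac15,\frac1{11},0,\frac37,0$. The possible products are therefore
\[
(2,4)^2\times5,\quad (2,5)^2\times2,\quad (2,6)^2\times1,\quad (2,9)^2,\quad (3,4)^2 .
\]
The second is excluded by (i). The last two have $\delta=\pm i$ and are excluded by (ii).

In the other two products $D$ is odd, and $\Gamma=A\rtimes\Z_2$ with $A$ a group of phases. After conjugation by a phase, $\Z_2$ is generated by the plain exchange
$\sigma$. The abelian subgroups of $\Gamma/\langle J\rangle$ are cyclic, so $\epsilon=1$.

All blocks here have $\mu(d)=1$ for $d>1$. If $N_S$ is the number of elements of $A$ acting trivially on the set $S$ of blocks, then
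\begin{equation}
|A|\,\chi(A)=\sum_S N_S^2\prod_{i\in S}\bigl(\mu_i(1)-1\bigr).
\end{equation}
For $(2,4)^2\times5$ the groups $A$ have orders $7,49$, and $\chi(A)=-186,42$. For $(2,6)^2\times1$ they have orders $9,27,81$, and $\chi(A)=-168,-72,72$.

The pairs not contained in $A$ form three classes related by modular transformations. In one of them $g\in A$ and $h\in A\sigma$. There $h$ is conjugate to a unique
$\sigma J^b$, which has $|A|/D$ conjugates, and $g\in\langle J\rangle$. Hence
\begin{equation}
\chi(\Gamma)=\tfrac12\chi(A)+\tfrac32f(1,\sigma).
\end{equation}
For $(2,4)^2\times5$ we have $f=(-90+48)/7=-6$, giving $N_{gen}=51$ and $-6$. For $(2,6)^2\times1$ we have $f=(-56-16+72)/9=0$, giving $N_{gen}=42,18,-18$.
Only 51 is odd.

\subsection{Only blocks with $c\le3$ are moved}

Let $B$ be a block with $c>3$. It is fixed, so by (i) and (iv) its $K$ is odd and 4 does not divide its $\mu(1)$. The rest of the product contains a repeated factor,
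so $\hat c_B\le7/3$. This leaves $(4,4)$, $(4,6)$, and the $CP_2$ models with odd $K\ge7$, $K\ne9$. The first two have remainders $11/9$ and $9/11$, and neither is a sum of
allowed values of $\hat c$ with a repeated term.

For $CP_2$ the remainder is $1+6/K\le13/7$. It cannot contain $(2,3)$, which would be fixed and has even $K$. Since the repeated factor takes up at least $2/3$, the only other
non minimal candidate is $(2,4)$. This requires $K=7$ and leaves $5/7$, which has no repeated factor. The remainder thus consists of $n$ minimal models, two of them equal, with
\begin{equation}
\sum_{i=1}^n\frac1{\kappa_i}=\frac{n-1}2-\frac3K .
\end{equation}
The denominator of $3/K$ is divisible by 9 or by a prime larger than 3, and so is some $\kappa_i$.

\begin{itemize}
\item For $n=2$ we have $(K-6)(\kappa-4)=24$, so $(K,\kappa)=(7,28)$.
\item For $n=3$ we have $2/\kappa+1/\kappa'=1-3/K$. If $\kappa=3$, then $(K-9)(\kappa'-3)=27$ and $K$ is even. If $\kappa=4$, then $(K-6)(\kappa'-2)=12$, so
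$(K,\kappa')=(7,14)$. If $\kappa\ge5$, the left side is at most $11/15$, so $K=7$ or 11, and $K$ divides $\kappa$ or $\kappa'$. The left side is then too small, except for
$K=\kappa=7$, which would need $\kappa'=7/2$.
\item For $n=4$, one of the $\kappa_i$, say $\kappa$, is at least 5, and the reciprocals of the other three add up to at least $61/70$. They are therefore $3,3,3$ or $3,3,4$.
The first choice gives $(K,\kappa)=(7,14)$. The second forces $\kappa=5$ and $3/K=23/60$, which is impossible.
\item For $n\ge5$ the remainder is at least $4/3+3/5>13/7$.
\end{itemize}

We are left with $(2,4)\times26^2$, $(2,4)\times2^2\times12$ and $(2,4)\times1^3\times12$, with any minimal invariants. In the first, the level 26 blocks have $\delta$ of order 28, and
(ii) applies. In the other two the level 12 block is fixed. It has $K=14$ for type $A$, and $K=7$, $\mu(1)=8$ for type $D$, so (i) or (iv) applies. No further case with odd $N_{gen}$
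arises, and Table~\ref{t2} is complete.

\begin{thebibliography}{99}
\bibitem{gepner} D. Gepner, Nucl. Phys. {\bf B 296} (1988) 757.
\bibitem{ks} Y. Kazama and H. Suzuki, Nucl. Phys. {\bf B 321} (1989) 232.
\bibitem{gep3} D. Gepner, ``String theory on Calabi-Yau manifolds: the three generations case'', hep-th/9301089.
\bibitem{klemm} A. Klemm and M. G. Schmidt, Phys. Lett. {\bf B 245} (1990) 53.
\bibitem{fks} J. Fuchs, A. Klemm and M. G. Schmidt, Ann. Phys. {\bf 214} (1992) 221.
\bibitem{kss} M. Kreuzer, R. Schimmrigk and H. Skarke, Nucl. Phys. {\bf B 372} (1992) 61, hep-th/9112047.
\bibitem{aaan} G. Aldazabal, I. Allekotte, E. Andr\'es and C. N\'u\~nez, ``Cyclic permutations in Kazama-Suzuki string models'', hep-th/9409184.
\bibitem{bantay} P. Bantay, Phys. Lett. {\bf B 419} (1998) 175; ``Permutation orbifolds'', hep-th/9910079.
\bibitem{dmvv} R. Dijkgraaf, G. Moore, E. Verlinde and H. Verlinde, Commun. Math. Phys. {\bf 185} (1997) 197.
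\bibitem{maio} M. Maio and A. N. Schellekens, arXiv:1011.0934; arXiv:1102.5293.
\bibitem{mukai} D. Mukai, arXiv:1704.04889.
\bibitem{egz} W. Ebeling and S. M. Gusein-Zade, arXiv:1807.04097; A. Basalaev and A. Ionov, arXiv:2103.16884.
\bibitem{schell} A. N. Schellekens, Nucl. Phys. {\bf B 366} (1991) 27.
\bibitem{krsch} M. Kreuzer and C. Schweigert, ``On the extended Poincar\'e polynomial'', hep-th/9503174.
\bibitem{but} E. Buturovi\'c, Nucl. Phys. {\bf B 352} (1991) 163; see also section 3.2 of~\cite{krsch}.
\bibitem{sy} A. N. Schellekens and S. Yankielowicz, Nucl. Phys. {\bf B 330} (1990) 103.
\bibitem{aafn} G. Aldazabal, I. Allekotte, A. Font and C. N\'u\~nez, Int. J. Mod. Phys. {\bf A 7} (1992) 6273, hep-th/9111018.
\bibitem{grs} B. Gato-Rivera and A. N. Schellekens, ``Asymmetric Gepner models (revisited)'', arXiv:1003.6075.
\bibitem{iv} C. Vafa, Mod. Phys. Lett. {\bf A 4} (1989) 1169; K. Intriligator and C. Vafa, Nucl. Phys. {\bf B 339} (1990) 95.
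\bibitem{kyy} T. Kawai, Y. Yamada and S.-K. Yang, Nucl. Phys. {\bf B 414} (1994) 191.
\bibitem{ays} O. Aharony, S. Yankielowicz and A. N. Schellekens, ``Charge sum rules in $N=2$ theories'', hep-th/9311128.
\bibitem{lvw} W. Lerche, C. Vafa and N. Warner, Nucl. Phys. {\bf B 324} (1989) 427; D. Gepner, Commun. Math. Phys. {\bf 142} (1991) 433.
\bibitem{vafa} C. Vafa, Nucl. Phys. {\bf B 273} (1986) 592.
\bibitem{lm} O. Lunin and S. D. Mathur, Commun. Math. Phys. {\bf 227} (2002) 385.
\bibitem{bcd} V. Braun, P. Candelas and R. Davies, ``A three-generation Calabi-Yau manifold with small Hodge numbers'', arXiv:0910.5464.
\end{thebibliography}

\end{document}
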